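\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{mid}

\begin{document}

\baselineskip=16pt

\title[Holonomy of Higgs bundles]{Higgs bundles and the holonomy of the
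Einstein--Hermitian connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(E_G,\theta)$ be the Higgs bundle of a Zariski dense representation
of the fundamental group of a complex projective manifold, where $G$ is
semisimple of adjoint type. For $t>0$, let $\nabla_t$ be the unitary
Einstein--Hermitian connection of $(E_G,t\theta)$. We prove that, for
$t$ outside a discrete set, the complexified holonomy algebra of
$\nabla_t$ is the fixed algebra of the holomorphic symmetries that rotate
$\theta$. For simple $G$, this means that special holonomy occurs only
for cyclic Higgs bundles, and that every holonomy algebra is on Kac's
list of fixed algebras of periodic automorphisms. We deduce this from a
transcendence theorem: for all but countably many $t$, the entries of the
Einstein--Hermitian metric generate, over the real rational functions, a
field whose transcendence degree is the dimension of that fixed algebra.
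For variations of Hodge structure there are no exceptional values of $t$.
\end{abstract}

\maketitle

\section{Introduction}

Balaji and Koll\'ar attached an algebraic holonomy group to a stable
vector bundle, and asked how it compares with differential geometric
holonomy \cite{BK}. Biswas answered this by showing that the
Einstein--Hermitian connection of a stable principal bundle preserves
every holomorphic reduction to a reductive subgroup \cite{Bi}. Higgs
bundles are set aside in \cite[Remark 2]{BK}. A Higgs bundle coming from
a representation of the fundamental group has two canonical connections,
one flat and one unitary. Simpson described the monodromy group of the
flat one in holomorphic terms \cite{Si1}. Here we determine the holonomy
of the unitary one. Biswas' theorem fails for this connection (see the
end of Section \ref{s.hol}), and the answer has a different form.

Let $M$ be a connected smooth complex projective variety, and let
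$G=G_1\times\cdots\times G_r$ be a product of simple complex groups of
adjoint type. Let $(E_G,\theta)$ be the Higgs $G$--bundle corresponding to
a homomorphism $\pi_1(M)\to G$ with Zariski dense image. Every reductive
representation is brought to this form by passing to a finite \'etale
cover and dividing the monodromy group by its center. Write
\[
E:=\ad(E_G)=E_1\oplus\cdots\oplus E_r ,\qquad
\theta=(\theta_1,\ldots,\theta_r).
\]
For $t>0$, let $h_t$ be the Einstein--Hermitian (or harmonic) metric on
$E$ for the Higgs field $t\theta$, and let $\nabla_t$ be its Chern
connection.

A \textit{symmetry} is a holomorphic isomorphism of Lie algebra bundles
$\sigma:E_i\to E_j$ with $\sigma(\theta_i)=\zeta\theta_j$ for some
constant $\zeta$ of modulus one. Let $\cH\subset E$ be the bundle of
elements $(\xi_1,\ldots,\xi_r)$ such that $\sigma(\xi_i)=\xi_j$ for
every symmetry $\sigma:E_i\to E_j$. Symmetries are parallel, so $\cH$
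contains the holonomy algebra. We show that it is equal to it (Theorem
\ref{t.hol}).

\begin{theorem}\label{i.1}
There is a subset $S\subset(0,\infty)$, with finitely many points in each
bounded interval, such that the following holds for $t\notin S$ and
$x\in M$. The Zariski closure of the holonomy group of $\nabla_t$ at $x$
has Lie algebra $\cH_x$. If no $\theta_i$ is zero, then $\cH_x$ is also
the complexified Lie algebra of the restricted holonomy group.
\end{theorem}

A parallel reduction is one kind of algebraic relation among the entries
of $h_t$. We in fact control all such relations. Let $\cK$ be the field
generated by the rational functions on $M$ and their complex conjugates.
Let $\cK_t$ be the extension of $\cK$ generated by the functions
$h_t(e,e')$, where $e$ and $e'$ are rational sections of $E$. The
following is Theorem \ref{t.tr}.

\begin{theorem}\label{i.2}
For all but countably many $t>0$, the transcendence degree of $\cK_t$
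over $\cK$ equals the rank of $\cH$.
\end{theorem}

For instance, if there are no symmetries between distinct factors, then
for these $t$ the harmonic metrics of the $r$ factors generate
algebraically independent extensions of $\cK$.

Theorem \ref{i.1} yields a restriction on holonomy in the manner of
Berger's list (Corollary \ref{c.kac}).

\begin{corollary}\label{i.3}
Let $G$ be simple, $\theta\neq0$ and $t\notin S$. The complexified
holonomy algebra of $\nabla_t$ is the fixed algebra of an automorphism
of $\operatorname{Lie}(G)$ of finite order. It is a proper subalgebra if
and only if some automorphism of the Lie algebra bundle $E$ multiplies
$\theta$ by a root of unity different from $1$.
\end{corollary}

If $(E_G,\theta)$ comes from a complex variation of Hodge structure, both
theorems hold for every $t$. In general we do not know whether the
exceptional sets are empty. We also do not treat Higgs bundles with
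nonzero rational Chern classes.

That a cyclic symmetry reduces the harmonic metric is well known; see
Simpson \cite{Si3}, Baraglia \cite{Ba}, and Garc\'{\i}a-Prada and Ramanan
\cite{GR}. Conditions for the metric to be diagonal are studied by
Miyatake \cite{Mi}. Theorem \ref{i.1} is a converse to these
constructions, and to our knowledge it is the first one.

The proof uses several older ideas. We continue $h_t$ to a function of
two independent points, as Calabi does for K\"ahler potentials \cite{Ca}.
The continuation is given by the Birkhoff factorization of the family of
flat connections attached to a harmonic metric, a method from the loop
group theory of harmonic maps \cite{DPW}, \cite{Da}. As in \cite{CU},
monodromy is then used to spread out an algebraic relation. The difficulty
is that the monodromy lies in an infinite dimensional group. We let $t$
tend to zero and work modulo powers of the parameter, where the group
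becomes finite dimensional; compare \cite{ES}. The main step, Proposition
\ref{p.lie}, shows that the Zariski closures obtained in this way are as
large as we need.

\section{Einstein--Hermitian connection and symmetries}\label{s.sym}

We use the following facts from \cite[\S1]{Si1}. Polystable Higgs bundles
with vanishing Chern classes and semisimple flat bundles form equivalent
tensor categories. Stable objects correspond to irreducible ones, and
their harmonic metrics are unique up to a constant factor. If $\nabla$ is
the Chern connection of a harmonic metric for a Higgs field $\Phi$, then
\[
\nabla+\lambda^{-1}\Phi+\lambda\Phi^*
\]
is flat for all $\lambda\in\C^*$. For $|\lambda|=1$ it corresponds to the
Higgs field $\lambda^{-1}\Phi$, with the same metric.

The flat sections of a bundle associated to $E_G$ are its holomorphic
sections killed by $\theta$. A reductive subgroup is determined by its
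invariant tensors \cite[Proposition 3.1]{De}. So $(E_G,c\theta)$ has
Zariski dense monodromy for every $c\in\C^*$. In particular, the Higgs
vector bundles $(E_i,c\theta_i)$ are stable and pairwise non-isomorphic.

Let $B$ be the Killing form. We have $h_t(u,v)=-B(u,\tau_tv)$, where
$\tau_t$ is a conjugate linear involution of the Lie algebra bundle $E$.
The curvature of $\nabla_t$ is $-t^2[\theta,\theta^*]$, with
$\theta^*=-\tau_t\theta$. The metric $h_t$ is real analytic on $M$, and
by the implicit function theorem it depends real analytically on
$t\in(0,\infty)$; see for example \cite[Appendix B]{HSYZ}.

If $\sigma(\theta_i)=\zeta\theta_j$, we call $\zeta$ a
\textit{multiplier} of the symmetry $\sigma$.

\begin{lemma}\label{l.sym}
Every symmetry commutes with $\tau_t$ and is parallel for $\nabla_t$. If
$|\zeta|=1$ and $(E_i,t\theta_i)\cong(E_j,\zeta t\theta_j)$ as Higgs
vector bundles, then there is a symmetry $E_i\to E_j$ with multiplier
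$\zeta$.
\end{lemma}

\begin{proof}
Uniqueness of harmonic metrics gives $\sigma^{-1}\tau_t\sigma=c\tau_t$
with $c>0$. Both sides preserve the bracket, so $c=1$. Thus $\sigma$ is a
holomorphic isometry, and hence parallel.

An isomorphism $\psi$ of Higgs vector bundles is flat. So it conjugates
the Lie algebras of the monodromy groups, which are the fibers of
$\ad(E_i)\subset\End(E_i)$ and of $\ad(E_j)$. The formula
$\ad(\sigma\xi)=\psi\ad(\xi)\psi^{-1}$ defines the required symmetry.
\end{proof}

Let $\Sigma_i$ be the group of symmetries $E_i\to E_i$. It is compact by
Lemma \ref{l.sym}. A symmetry fixing $\theta_i$ is a scalar by stability,
hence the identity. So $\Sigma_i$ is trivial if $\theta_i=0$, and
otherwise the multiplier identifies it with a closed subgroup of ${\rm
U}(1)$.

\begin{definition}
{\rm The factor $E_i$ is of \textit{Hodge type} if $\theta_i=0$ or
$\Sigma_i={\rm U}(1)$. Let $I$ be the set of indices of the remaining
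factors. For $i\in I$, let $m_i$ be the order of $\Sigma_i$.}
\end{definition}

A factor of Hodge type has a parallel orthogonal Lie algebra grading
$E_i=\bigoplus_pE_i^p$, in which $\theta_i$ has degree $-1$ and $E_i^0$ is
the fixed part of $\Sigma_i$. (The grading is trivial if $\theta_i=0$.)
The automorphism acting as $t^p$ on $E_i^p$ carries $t\theta_i$ to
$\theta_i$, and hence $h_t$ to $h_1$. So if $I$ is empty, neither the
field $\cK_t$ nor the isomorphism class of $\nabla_t$ depends on $t$.

Let $d$ be the rank of $\cH$. We have
\[
\cH=\cH^+\oplus\bigoplus_{\theta_i=0}E_i ,\qquad
\cH^+:=\cH\cap\bigoplus_{\theta_i\neq0}E_i .
\]
Let $\cN_t\subset E$ be the bundle of complexified Lie algebras of the
restricted holonomy groups of $\nabla_t$. It is parallel, hence an
algebraic subbundle, and it is preserved by $\tau_t$. Lemma \ref{l.sym}
and the formula for the curvature give $\cN_t\subset\cH^+$.

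\begin{proposition}\label{p.upper}
For every $t>0$, the transcendence degree of $\cK_t$ over $\cK$ is at
most $d$. If it equals $d$, then $\cN_t=\cH^+$.
\end{proposition}

\begin{proof}
Choose an algebraic frame of $E$ over a Zariski open subset $U$. Let $\cM$
be the field of quotients of complex valued real analytic functions on
$U$. Regard $\tau:=\tau_t$ as a linear map $\overline E\to E$. Its matrix
entries generate $\cK_t$ over $\cK$.

Let $\mathcal V$ be the variety over $\cK$ of Lie algebra isomorphisms
$\overline E\to E$ that preserve the factors and commute with all
symmetries. Then $\tau\in\mathcal V(\cM)$. The variety $\mathcal V$ is a
torsor under an algebraic group with Lie algebra $\ad(\cH\otimes\cK)$. So
it is smooth of dimension $d$, with tangent space
$\ad(\cH\otimes\cM)\circ\tau$ at $\tau$. This proves the inequality.

Suppose equality holds. Then $\tau$ is a generic point of a component of
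$\mathcal V$. So any polynomial over $\cK$ vanishing at $\tau$ has zero
differential on this tangent space. For a rational vector field $v$, the
formula for the curvature gives $[\theta(v),\tau\theta(v)]\in\cN_t$. This
is a system of linear equations in $\tau$ over $\cK$. Differentiating it,
we get
\begin{equation}\label{e.br}
[\theta(v),[\xi,\tau\theta(v)]]\in\cN_t\qquad\text{for all }\xi\in\cH .
\end{equation}
Let $\mathcal C$ be the orthogonal complement of $\cN_t$ in $\cH$. For
$c\in\mathcal C$, take $\xi=\tau c$ in eqn. \eqref{e.br}. Then
\[
0=B\bigl(c,[\theta(v),\tau[c,\theta(v)]]\bigr)=-|[c,\theta(v)]|^2 .
\]
The bundle $\mathcal C$ is parallel and preserved by $\tau$, and we have
shown that it commutes with $\theta$. So it commutes with $\theta^*$, and
it is preserved by the flat connection. As the monodromy is Zariski
dense, $\mathcal C$ is a sum of factors $E_i$, and $\theta_i=0$ for these.
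Hence $\cN_t\supset\cH^+$.
\end{proof}

What remains is to bound the transcendence degree of $\cK_t$ and the rank
of $\cN_t$ from below. We make two reductions.

First, let $X\subset M$ be a smooth complete intersection curve, so that
$\pi_1(X)\to\pi_1(M)$ is onto. A symmetry over $X$ is an isomorphism of
flat bundles, so it extends to a symmetry over $M$. Also $\theta_i$
vanishes if and only if the monodromy of $E_i$ is unitary. Thus the
formation of $\cH$ and $\cH^+$ commutes with restriction to $X$. The
holonomy can only decrease on restriction. The same holds for the
transcendence degree. Indeed, take a nontrivial polynomial relation among
some entries of $h_t$, with coefficients in
$\cO(U)\otimes\overline{\cO(U)}$, where $U$ is an affine open subset that
meets $X$ and has algebraic local coordinates. Apply a derivative
$\partial^\alpha\overline\partial{}^\beta$ of least order for which the
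derivative of some coefficient is not identically zero on $X\cap U$. This
gives a nontrivial relation among the same entries on $X$.

Second, suppose there is a symmetry $E_i\to E_j$ with $i\neq j$. By Lemma
\ref{l.sym}, deleting the factor $E_j$ changes neither $\cK_t$ nor the
ranks of $\cH$, $\cH^+$ and $\cN_t$.

Accordingly, in Sections \ref{s.deg}--\ref{s.tr} we assume that
\textit{$M=X$ is a curve, and that there is no symmetry between distinct
factors}. Then $\cH=\bigoplus_iE_i^{\Sigma_i}$.

\section{Degeneration to a system of Hodge bundles}\label{s.deg}

The limit of $(E,t\theta)$ as $t\to0$ need not be stable, so the harmonic
metric need not have an expansion in powers of $t$. A change of parameter
repairs this. Below, analytic families of sections and connections take
values in the Sobolev space $L^2_4\subset C^2$.

\begin{proposition}\label{p.arc}
There is a $C^\infty$ Hermitian bundle $V=\bigoplus_iV_i$ on $X$, with
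orthogonal gradings $V_i=\bigoplus_pV_i^p$, together with the following
data depending real analytically on $s\in(-\epsilon,\epsilon)$: a real
number $t(s)$, a unitary connection $A_s$ on $V$, a $(1,0)$--form $\Phi_s$
with values in $\End(V)$, and a homomorphism $g_s:E\to V$. They respect
the decompositions indexed by $i$, and they satisfy two conditions.
\begin{itemize}
\item We have $t(0)=0$. The connection $A_0$ preserves the grading, and
$\Phi_0$ has degree $-1$.
\item For $s>0$ we have $t(s)>0$, and $g_s$ is an isomorphism carrying
$\nabla_{t(s)}$ to $A_s$ and $t(s)\theta$ to $\Phi_s$. On each $E_i$ it
is a constant multiple of an isometry for $h_{t(s)}$.
\end{itemize}
\end{proposition}

\begin{proof}
We first treat the factors with $i\in I$; if there are none, put $t(s)=s$.
In the moduli space of Higgs bundles, $(E_i,t\theta_i)$ converges as
$t\to0$ to a fixed point of $\C^*$ \cite[\S6]{Si2}. This is a polystable
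system of Hodge bundles \cite[Lemma 4.1]{Si1}. By the compactness theorem
for harmonic bundles (\cite[\S2]{Si1}, \cite[\S7]{Si2}) and elliptic
regularity, there is a sequence $t_n\to0$ such that the pairs
$(\nabla_{t_n},t_n\theta_i)$ converge smoothly after unitary gauge
transformations. This gives the graded bundles $V_i$ and the pair
$a_0=(A_0,\Phi_0)$.

Every solution $a=(A,\Phi)$ of Hitchin's equations near $a_0$ is unitarily
equivalent to a nearby one in Coulomb gauge relative to $a_0$. The
equations and the gauge condition form a polynomial elliptic system. By
the Kuranishi method, its solutions near $a_0$ form a real analytic subset
$\mathcal S$ of a finite dimensional real analytic manifold of pairs.

For such a pair $a$ and $t\in\mathbb R$, consider the operator
\[
L^i_{a,t}(g)=\overline\partial_Ag+\Phi g-t\,g\,\theta_i
\]
from sections of ${\rm Hom}(E_i,V_i)$ to $1$--forms. At $(a_0,0)$ it has
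closed range and a finite dimensional kernel $W$. Project the equation
$L^i_{a,t}(g)=0$ to this range, and solve for the component of $g$
orthogonal to $W$. This identifies $\ker L^i_{a,t}$, analytically in
$(a,t)$, with the kernel of an analytic family of linear maps $b_i(a,t)$
from $W$ to a Hilbert space. Hence
\[
\{(a,t)\in\mathcal S\times\mathbb R\ :\ t>0,\ \det(b_i^*b_i)=0\text{ for
all }i\in I\}
\]
is semianalytic near $(a_0,0)$, and it has this point in its closure. The
curve selection lemma \cite{Lo} gives an analytic arc $(A_s,\Phi_s,t(s))$
which starts at $(a_0,0)$ and lies in this set for $s>0$.

Along the arc, $b_i^*b_i$ is a singular analytic matrix. So it has a kernel
vector that is analytic in $s$ and not identically zero. This defines
$g_s$ on $E_i$. For small $s>0$ it is a nonzero map from a stable Higgs
bundle to a polystable one of the same rank and degree, hence an
isomorphism. The other assertions follow from uniqueness of harmonic
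metrics.

For a factor of Hodge type, take $V_i=(E_i,h_1)$, $A_s=\nabla_1$ and
$\Phi_s=\theta_i$. Let $g_s$ act on $E^p_i$ as $t(s)^{p+p_0}$, for a fixed
large integer $p_0$.
\end{proof}

Extend these families holomorphically to complex $s$ near $0$, and let
$\Psi_s$ be the extension of $\Phi_s^*$. By analytic continuation, the
connections
\[
D(\lambda,s)=A_s+\lambda^{-1}\Phi_s+\lambda\Psi_s ,\qquad\lambda\in\C^*,
\]
are flat. Fix $x\in X$ and put $\Gamma=\pi_1(X,x)$. Denote by
$\rho(\gamma)=\bigoplus_i\rho_i(\gamma)$ the monodromy along
$\gamma\in\Gamma$. It is a holomorphic function of $(\lambda,s)$.

Let $\Lambda$ act as $\lambda^p$ on $V_i^p$. Then
\begin{equation}\label{e.laur}
\Lambda^{-1}D(\lambda,s)\Lambda=D(1,0)+\sum_{n\ge1}s^n\alpha_n(\lambda),
\end{equation}
where each $\alpha_n$ involves only powers $\lambda^j$ with $|j|\le C$,
for a fixed $C$. For $N\geq1$, let $\cA_N$ be the algebra of all
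\[
\Lambda\Bigl(\sum_{n<N}\ \sum_{|j|\le Cn}s^n\lambda^ju_{n,j}\Bigr)
\Lambda^{-1}\ \in\ \End(V_x)[\lambda^{\pm1}][s]/(s^N),
\qquad u_{n,j}\in\End(V_x).
\]
It is finite dimensional over $\C$, and it is graded by the degree in
$\lambda$. Expanding parallel transport in iterated integrals, we see from
eqn. \eqref{e.laur} that the Taylor series of $\rho$ gives a homomorphism
$\Gamma\to\cA_N^\times$.

Put $k=\C((s))$ and $\cR=\C[\lambda^{\pm1}]((s))$. For $q\in\cR$, we
write $[q]\in k$ for the coefficient of $\lambda^0$. We use the same
notation for vectors over $\cR$.

\section{Properties of the family of monodromy representations}\label{s.mon}

Let $T_i(\gamma)=T_i(\gamma;\lambda,s)$ be the trace of $\rho_i(\gamma)$.
For $i\notin I$ it is a complex constant. A symmetry with multiplier
$\zeta$ conjugates $\nabla_t+\lambda^{-1}t\theta_i+\lambda t\theta_i^*$ to
the same expression with $\lambda/\zeta$ in place of $\lambda$. So for
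$i\in I$, the trace $T_i(\gamma)$ is a function of $\lambda^{m_i}$ and $s$.
By Lemma \ref{l.sym}, it depends on $\lambda$ for at least one $\gamma$.

For real $s$, the connection $D(-1/\overline\lambda,s)$ is the Hermitian
dual of $D(\lambda,s)$. Also $T_i(\gamma)=T_i(\gamma^{-1})$, because the
adjoint representation is self-dual. Writing
$T_i(\gamma)=\sum_na_n(s)\lambda^n$, we obtain
\begin{equation}\label{e.real}
a_{-n}(s)=(-1)^n\,\overline{a_n(s)}\qquad(s\text{ real}).
\end{equation}

\begin{lemma}\label{l.rigid}
Let $i,j\in I$. Let $\varphi(\lambda,s)$ be a holomorphic function with
values in $\C^*$, defined near a point $(\lambda_0,0)$, such that
\[
T_i(\gamma;\varphi(\lambda,s),s)=T_j(\gamma;\lambda,s)\qquad\text{for all
}\gamma\in\Gamma .
\]
Then $i=j$ and $\varphi^{m_i}=\lambda^{m_i}$.
\end{lemma}

\begin{proof}
We compute the pullback of the symplectic form of the character variety
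\cite{Go} by the family $D(\lambda,s)$ on $V_i$. Let a dot denote
$\partial/\partial s$. For $s>0$ we have
$\dot A^{0,1}=-\overline\partial_A(\dot gg^{-1})$. Hence
$\int_X\tr(\dot A\wedge\Phi)=0$ by Stokes' theorem, and
$\int_X\tr(\dot A\wedge\Psi)=0$ by conjugation. Therefore
\[
\Bigl(\int_X\tr(\partial_sD\wedge\partial_\lambda D)\Bigr)ds\wedge d\lambda
=\dot\mu_i\,ds\wedge\frac{d\lambda}\lambda ,\qquad
\mu_i(s):=\int_X\tr_{V_i}(\Phi_s\wedge\Psi_s).
\]
Up to a universal constant, $\mu_i(s)$ is the squared norm of
$t(s)\theta_i$. On the moduli space of stable Higgs bundles, this norm is
a multiple of the moment map of the circle action, and its gradient
generates the scaling of the Higgs field \cite[\S\S6--7]{Hi1}. As $i\in I$,
the orbit is not a fixed point. So $\dot\mu_i(s)\ne0$ for small $s>0$, and
likewise for $j$.

The representations $\rho_j$ are irreducible on a dense open set of
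parameters. On this set the hypothesis says that two maps to the character
variety agree. Comparing the pullbacks of the symplectic form gives
$\dot\mu_i\,\partial_\lambda\log\varphi=\dot\mu_j/\lambda$. Fix a small
$s>0$. Then $\varphi(e^z,s)=e^{\kappa z+\beta}$, where
$\kappa=\dot\mu_j/\dot\mu_i$ is real and nonzero. By the identity theorem,
\[
T_i(\gamma;e^{\kappa z+\beta},s)=T_j(\gamma;e^z,s)\qquad\text{for all
}z\in\C .
\]
Let $a_n$ and $a_n'$ be the Laurent coefficients of $T_i(\gamma)$ and
$T_j(\gamma)$. Choose $\gamma$ and $n\neq0$ with $a_n\neq0$. Comparing
Fourier coefficients on the imaginary axis, we find that $\kappa n$ is an
integer and that $a'_{\pm\kappa n}=a_{\pm n}e^{\pm n\beta}$. By eqn.
\eqref{e.real}, this forces $\operatorname{Re}\beta=0$.

So for imaginary $z$ both parameters lie on the unit circle, and the
corresponding Higgs bundles are isomorphic. Lemma \ref{l.sym} gives a
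symmetry $E_i\to E_j$ with multiplier $e^{(\kappa-1)z+\beta}$. Hence $i=j$,
$\kappa=1$ and $e^{m_i\beta}=1$. Thus $\varphi^{m_i}=\lambda^{m_i}$ for all
small $s>0$, and so identically.
\end{proof}

Let $\cT\subset\cR^r$ be the unital $\C$--algebra generated by the tuples
$(T_1(\gamma),\ldots,T_r(\gamma))$, $\gamma\in\Gamma$. The next statement
plays the role of the Stone--Weierstrass theorem for $\cT$.

\begin{proposition}\label{p.mom}
Let $q_1,\ldots,q_r\in\cR$, with $q_i\in\C[\lambda^{\pm m_i}]((s))$ for
$i\in I$. Assume that
\begin{equation}\label{e.mom}
\sum_i[T_iq_i]=0\qquad\text{for all }T\in\cT .
\end{equation}
Then $q_i=0$ for $i\in I$, and $[q_i]=0$ for $i\notin I$.
\end{proposition}

\begin{proof}
For $i\notin I$, the homomorphisms $T\mapsto T_i\in\C$ are distinct, hence
linearly independent. So the second assertion follows from the first.

Take a counterexample to the first assertion for which
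$J=\{i:q_i\neq0\}$ is minimal. We may assume that no $q_i$ has a pole at
$s=0$. On the $i$-th factor we use the variable $w=\lambda^{m_i}$, with
$m_i=1$ for $i\notin I$. Choose $i_0\in J\cap I$ and $\gamma$ such that
$T_{i_0}(\gamma)$ depends on $\lambda$. Put
\[
f_i=s^{-\nu}\bigl(T_i(\gamma)-[T_{i_0}(\gamma)]\bigr),\qquad i\in J,
\]
where $\nu$ is the largest integer for which all these are regular at
$s=0$. Their values $f_i^0\in\C[w^{\pm1}]$ at $s=0$ are not all zero. Eqn.
\eqref{e.mom} remains true if each $q_i$ is multiplied by $P(f_i)$, for a
polynomial $P$.

Suppose every $f^0_i$ is constant. Then $f_{i_0}^0=0$. Choose a polynomial
$P_0$ that equals $1$ at $0$ and vanishes at the nonzero $f_i^0$. Define
$P_{n+1}=3P_n^2-2P_n^3$. Then $P_n(f_i)$ converges $s$--adically to $1$ if
$f^0_i=0$, and to $0$ otherwise. In the limit we get a counterexample with
smaller $J$. So some $f^0_i$ is not constant. By eqn. \eqref{e.real}, it
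has poles at both $w=0$ and $w=\infty$.

For large $y\in\C$ and $T\in\cT$, summing a geometric series gives
\begin{equation}\label{e.cau}
\sum_{i\in J}\ \oint_{|w|=1}\frac{T_iq_i}{y-f_i}\,\frac{dw}w=0 ,
\end{equation}
coefficient by coefficient in $s$. Let $y$ range over a small disc of
large values containing no critical value of any $f^0_i$. List the roots
$w_\alpha(y)$ of all the equations $f_i^0(w)=y$, writing $i(\alpha)$ for
the factor to which a root belongs. Each root extends to a holomorphic
solution $w_\alpha(y,s)$ of $f_{i(\alpha)}(w,s)=y$. Put
\[
\chi_\alpha(T)=T_{i(\alpha)}(w_\alpha(y,s),s),\qquad
c_\alpha=\frac{q_{i(\alpha)}}{w\,\partial_wf_{i(\alpha)}}
(w_\alpha(y,s),s).
\]
These are power series in $s$ whose coefficients are rational functions of
$w_\alpha(y)$.

The residue of the integrand in eqn. \eqref{e.cau} at $w_\alpha(y)$ is
$-c_\alpha\chi_\alpha(T)$. The only other pole inside the circle is at
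$w=0$, and the coefficients of the residue there are rational in $y$. So
the series
\[
\sum_{|w_\alpha(y)|<1}c_\alpha\,\chi_\alpha(T)
\]
has coefficients that are rational in $y$.

A nonconstant $f^0_i$ has roots $w_\alpha(y)$ both inside and outside the
unit circle, and the curve $f_i^0(w)=y$ is irreducible. So continuation
along some loop in the $y$--plane carries an inner root to an outer one.
Continue the above sum along this loop, and subtract the original. We get
\[
\sum_\alpha\varepsilon_\alpha c_\alpha\,\chi_\alpha(T)=0\qquad\text{for
all }T\in\cT ,
\]
where the $\varepsilon_\alpha\in\{0,\pm1\}$ do not depend on $T$ and are
not all zero.

The homomorphisms $\chi_\alpha$ are pairwise distinct. Indeed, if
$\chi_\alpha=\chi_\beta$, express $w_\alpha$ as a function of $w_\beta$ and
$s$. Lemma \ref{l.rigid} then gives $i(\alpha)=i(\beta)$ and
$w_\alpha=w_\beta$. By Dedekind's independence of characters, some
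$c_\alpha$ is zero. Its lowest coefficient in $s$ shows that
$q_{i(\alpha)}=0$, a contradiction.
\end{proof}

Let $Z_N$ be the Zariski closure of the image of $\Gamma$ in the complex
algebraic group $\cA_N^\times$. The maps $Z_{N+1}\to Z_N$ are surjective.
So the Lie algebra
\[
\m:=\varprojlim\operatorname{Lie}(Z_N)\ \subset\ \End(V_x)\otimes\cR
\]
surjects onto each $\operatorname{Lie}(Z_N)$.

Write $\g=\bigoplus\g_i$ for $E_x$ and $\h=\bigoplus\h_i$ for $\cH_x$. Use
$g_s(x)$ to identify $V_x\otimes k$ with $\g\otimes k$. Then $\rho(\gamma)$
preserves the bracket and the factors, and
\[
\sigma\circ\rho_i(\gamma)(\lambda)=\rho_i(\gamma)(\lambda/\zeta)\circ\sigma
\]
for $\sigma\in\Sigma_i$ with multiplier $\zeta$. After clearing a fixed
power of $s$ and reducing modulo $s^N$, these are polynomial equations on
$\cA_N$. So they hold on $Z_N$ for all $N$. Differentiating, we see that
every element of $\m$ is a derivation of $\g\otimes\cR$, hence is inner. We
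may thus regard $\m$ as a subspace of $\g\otimes\cR$. It is stable under
$\rho(\C[\Gamma])$, and its elements satisfy
\begin{equation}\label{e.tw}
\sigma(\xi_i(\lambda))=\xi_i(\lambda/\zeta).
\end{equation}
In particular $[\xi]\in\h\otimes k$ for $\xi\in\m$.

\begin{proposition}\label{p.lie}
The elements $[\xi]$, $\xi\in\m$, span $\h\otimes k$ over $k$.
\end{proposition}

\begin{proof}
We first note that $\m$ has nonzero projection to each factor. Otherwise
the $i$-th block of $Z_N$ would be finite for all $N$. The kernel of
$\cA_N^\times\to\cA_1^\times$ is torsion free, so $\rho_i(\Gamma)$ would be
finite. This contradicts the density of the monodromy.

The form $B$ is nondegenerate on $\h$, since $\tau_t$ preserves $\h$. So if
the proposition fails, there is a nonzero $\eta\in\h\otimes k$ with
\begin{equation}\label{e.perp}
[B(\eta,\xi)]=0\qquad\text{for all }\xi\in\m .
\end{equation}
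Let $n$ be the largest dimension of a factor $\g_i$ with $\eta_i\neq0$.
Consider the Capelli polynomial
\[
c(u;v)=\sum_{\pi\in S_{n^2}}\operatorname{sgn}(\pi)\,
v_0u_{\pi(1)}v_1\cdots u_{\pi(n^2)}v_{n^2}.
\]
It vanishes identically on matrices of size less than $n$, but not on
matrices of size $n$. Left multiplication by a matrix $z$ of size $n$ has
trace $n\tr(z)$. As $c$ is multilinear and alternating in the $u_\ell$, we
get Razmyslov's identity \cite{Ra} for matrices of size $n$:
\[
\sum_\ell c(u_1,\ldots,zu_\ell,\ldots,u_{n^2};v)=n\tr(z)\,c(u;v).
\]
Let $\mathcal J\subset\C[\Gamma]$ be the two-sided ideal spanned by the
values of $c$. By this identity, for $e\in\mathcal J$ and $T\in\cT$ there is
$e'\in\mathcal J$ with $\rho_i(e')=T_i\rho_i(e)$ whenever $\dim\g_i\le n$.

Fix $e\in\mathcal J$ and $\xi\in\m$, and put
$q_i=B(\eta_i,\rho_i(e)\xi_i)$. Eqn. \eqref{e.perp}, applied to
$\rho(e')\xi$, shows that these satisfy eqn. \eqref{e.mom}. For $i\in I$,
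the element $q_i$ is a function of $\lambda^{m_i}$, by eqn. \eqref{e.tw}
and because $\Sigma_i$ fixes $\eta_i$. So Proposition \ref{p.mom} applies.

Now choose $i$ with $\dim\g_i=n$ and $\eta_i\ne0$, and choose $\xi$ with
$\xi_i\ne0$.

Suppose $i\in I$. Then $B(\eta_i,\rho_i(e)\xi_i)=0$ for all
$e\in\mathcal J$. By Burnside's theorem at a point $(1,s)$ with $s>0$, the
group $\rho_i(\Gamma)$ spans the full matrix algebra over the fraction
field of $\cR$. The span of $\rho_i(\mathcal J)$ is a nonzero ideal in this
algebra, hence all of it. So $\eta_i=0$, a contradiction.

Suppose $i\notin I$. Then $\rho_i=u\rho_i^0u^{-1}$, where
$\rho_i^0:\Gamma\to\Ad(G_i)$ is constant with dense image, and $u$ acts as
$(\lambda/t(s))^p$ on $\g_i^p$. Hence $\xi_i\in u(\g_i)$. As before,
$\rho_i^0(\mathcal J)=\End(\g_i)$. So the vectors $\rho_i(e)\xi_i$ fill
$u(\g_i)$, which contains $\g_i^0=\h_i$. The equations $[q_i]=0$ now give
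$B(\eta_i,\h_i)=0$, again a contradiction.
\end{proof}

\section{Transcendence degree of the Einstein--Hermitian metric}\label{s.tr}

Write $\cA_N=\cA^-\oplus\cA^0\oplus\cA^+$ according to the sign of the
degree in $\lambda$. The multiplication map
\[
(1+\cA^-)\times(\cA^0)^\times\times(1+\cA^+)\longrightarrow\cA_N^\times
\]
is injective with bijective differential. So it is an isomorphism onto a
Zariski open subset $\Omega_N$. Let $\md:\Omega_N\to(\cA^0)^\times$ be the
middle factor. Its differential at $1$ is $\xi\mapsto[\xi]$.

Let $U\subset X$ be an affine open subset over which $E$ has an algebraic
frame $(e_a)$ compatible with the factors. Put
\[
y_{ab}(z)=\langle g_se_a(z),g_se_b(z)\rangle\in\C[[s]],\qquad z\in U,
\]
where the metric is linear in its first argument and $s$ is treated as
real. For $s>0$, the function $y_{ab}$ is a positive constant multiple of
$h_{t(s)}(e_a,e_b)$.

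\begin{proposition}\label{p.cont}
Let $P(z,\overline z;y)$ be a polynomial in the variables $y_{ab}$, with
coefficients in $\cO(U)\otimes\overline{\cO(U)}\otimes\C[[s]]$. Assume that
$P(z,\overline z;y_{ab}(z))=0$ for all $z\in U$. Then, for any base point
$x\in U$, any $N$ and any $b\in Z_N\cap\Omega_N$, the polynomial
$P(x,\overline x;y)$ vanishes modulo $s^N$ at
\[
y_{aa'}=\langle\md(b)\,g_se_a(x),g_se_{a'}(x)\rangle .
\]
\end{proposition}

\begin{proof}
We work modulo $s^N$. On the universal cover $\widetilde X$, choose a
unitary trivialization of $V$, with fiber $V_x$, that respects the
subbundles $V_i^p$. The connection form
$\alpha=A+\lambda^{-1}\Phi+\lambda\Psi$ of $D$ takes values in $\cA_N$. By
flatness, $\alpha=Y^{-1}dY$ for some $Y:\widetilde X\to\cA_N^\times$.
Parallel transport from $z$ to $w$ is $Q(w,z)=Y(w)^{-1}Y(z)$.

Let $\mathcal P^\pm$ be the unit group of $\cA^0\oplus\cA^\pm$. Since
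$\alpha^{0,1}$ has degrees $\ge0$, the coset $Y(z)\mathcal P^+$ is
holomorphic in $z$. Since $\alpha^{1,0}$ has degrees $\le0$, the coset
$\mathcal P^-Y(w)^{-1}$ is antiholomorphic in $w$. Also
$\Omega_N=\mathcal P^-\mathcal P^+$. So the set where $Q(w,z)\in\Omega_N$ is
the complement of an analytic subset in the variables $(\overline w,z)$. It
contains the diagonal, and it is connected. It remains connected if we
require $w$ and $z$ to lie over $U$.

On this set write $Q=Q_-Q_0Q_+$, with $Q_0=\md(Q)$. Comparing degrees in
the equations $\overline\partial_zQ=Q\alpha^{0,1}(z)$ and
$\partial_wQ=-\alpha^{1,0}(w)Q$, we get $\overline\partial_zQ_-=0$,
$\partial_wQ_+=0$, and
\[
\overline\partial_zQ_0=Q_0A^{0,1}(z),\qquad
\partial_wQ_0=-A^{1,0}(w)Q_0 .
\]
The sections $g_se_a$ are holomorphic for the unitary connection $A$. It
follows that
\[
\langle Q_0(w,z)\,g_se_a(z),g_se_{a'}(w)\rangle
\]
is holomorphic in $(\overline w,z)$. On the diagonal it equals $y_{aa'}$.

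Substitute these functions in $P(z,\overline w;y)$. The result is
holomorphic in $(\overline w,z)$ and zero on the diagonal, so it is zero
everywhere. Take for $w$ and $z$ two lifts of $x$. This gives the
assertion for $b=\rho(\gamma)$ whenever $\rho(\gamma)\in\Omega_N$; note
that a change of trivialization lies in $(\cA^0)^\times$, and so is
compatible with $\md$. These elements are Zariski dense in
$Z_N\cap\Omega_N$, and the assertion is a Zariski closed condition on $b$.
\end{proof}

\begin{theorem}\label{t.tr}
Let $M$ and $(E_G,\theta)$ be as in the Introduction. For all but countably
many $t>0$, the transcendence degree of $\cK_t$ over $\cK$ is $d$. If every
factor is of Hodge type, this holds for all $t>0$.
\end{theorem}

\begin{proof}
By Section \ref{s.sym}, it suffices to prove the lower bound for all but
countably many $t$, under our standing assumptions.

The linear forms $\xi\mapsto\langle g_s[\xi,e_a(x)],g_se_b(x)\rangle$ have
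no common nonzero kernel vector in $\cH_x\otimes k$. So we can choose $d$
pairs $(a,b)$ for which these forms are independent over $k$ for all $x$ in
some disc $U'\subset U$. Let $y_1,\ldots,y_d$ be the corresponding
$y_{ab}$. We claim that they satisfy no nonzero relation $P$ as in
Proposition \ref{p.cont}.

Suppose they do. The ring $\cO(U)\otimes\overline{\cO(U)}$ embeds in the
functions on $U'$. So there is $x\in U'$ for which $P(x,\overline x;y)$ is
a nonzero polynomial over $k$. Take $x$ as the base point. By Proposition
\ref{p.lie}, there are $\xi^1,\ldots,\xi^d\in\m$ such that the $[\xi^\ell]$
form a basis of $\h\otimes k$. For $u\in\C^d$ near $0$, the element
$b(u)=\exp(\sum u_\ell\xi^\ell)$ lies in $Z_N\cap\Omega_N$, and
\[
\md(b(u))=1+\sum_\ell u_\ell[\xi^\ell]+O(|u|^2).
\]
Apply Proposition \ref{p.cont} to $b(u)$, expand in $u$, and let $N$ tend
to infinity. We get series $y_1(u),\ldots,y_d(u)\in k[[u]]$ with
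$P(x,\overline x;y(u))=0$. By our choices, their Jacobian matrix at $u=0$
is invertible over $k$. The formal inverse function theorem then shows that
$P(x,\overline x;y)$ is the zero polynomial. This proves the claim.

Fix a countable basis of $\cO(U)\otimes\overline{\cO(U)}$ over $\C$.
Consider any finite set $F$ of distinct products of a basis element with a
monomial in $y_1,\ldots,y_d$. By the claim, these are linearly independent
as functions $U\to k$. So their values at a suitable set of $|F|$ points
have nonzero determinant. This determinant is a convergent series, hence it
is nonzero for small $s>0$. Form the same determinant with the entries of
$h_t$ in place of the $y_\ell$. It is a real analytic function of
$t\in(0,\infty)$, and it is nonzero at $t(s)$. So it has at most countably
many zeros.

There are countably many sets $F$. For $t$ outside the union of these zero
sets, the $d$ chosen entries of $h_t$ are algebraically independent over
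$\cK$.
\end{proof}

\section{Properties of the holonomy group}\label{s.hol}

We return to an arbitrary $M$ and $(E_G,\theta)$ as in the Introduction.

\begin{theorem}\label{t.hol}
The set $S=\{t>0:\cN_t\ne\cH^+\}$ has finitely many points in each bounded
interval. It is empty if every factor is of Hodge type. For $t\notin S$ and
$x\in M$, the Zariski closure of the holonomy group of $\nabla_t$ at $x$
has Lie algebra $\cH_x$.
\end{theorem}

\begin{proof}
For the assertions on $S$ we may make the two reductions of Section
\ref{s.sym}. By Theorem \ref{t.tr} and Proposition \ref{p.upper}, there is
some $t_0\notin S$, and $S$ is empty if every factor is of Hodge type.

By the Ambrose--Singer theorem, $(\cN_t)_x$ is spanned by the parallel
transports to $x$ of values of the curvature. Choose finitely many paths
and tangent vectors that give a basis of $\cH_x^+$ for $t=t_0$. Let
$\delta(t)$ be the determinant of the resulting elements of $\cH^+_x$ for
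general $t$. It is real analytic on $(0,\infty)$, nonzero at $t_0$, and
zero on $S$. So $S$ has no accumulation point in $(0,\infty)$.

For $t=t(s)$, these elements are conjugate by $g_s(x)$ to the ones formed
with $A_s$. The latter are analytic at $s=0$. So $\delta(t(s))$ is
meromorphic at $s=0$, and it is not identically zero. Hence $S$ does not
accumulate at $0$ either.

Finally, let $t\notin S$. The Lie algebra of the Zariski closure lies in
$\cH_x$ by Lemma \ref{l.sym}, and it contains $\cH_x^+$. On
$\bigoplus_{\theta_i=0}E_i$, the connection $\nabla_t$ is the flat
connection, which has Zariski dense monodromy. So this Lie algebra also
surjects onto $\cH_x/\cH^+_x$.
\end{proof}

The next corollary is the counterpart for Higgs bundles of the uniqueness
of the minimal reduction in \cite{Bi}. It concerns the whole group, and not
only its Lie algebra.

\begin{corollary}\label{c.red}
Let $E_L\subset E_G$ be a reduction of structure group to an algebraic
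subgroup $L$. If $E_L$ is preserved by $\nabla_t$ for one $t\notin S$, then
it is preserved by $\nabla_t$ for all $t>0$. Consequently, the Zariski
closures of the holonomy groups of $\nabla_t$ form a holomorphic bundle of
subgroups of $\Ad(E_G)$ which is the same for all $t\notin S$.
\end{corollary}

\begin{proof}
By Theorem \ref{t.hol}, we have $\cH\subset\ad(E_L)$. The symmetries are
parallel for every $\nabla_{t'}$, so $\nabla_{t'}-\nabla_t$ is a $1$--form
with values in $\cH$. This proves the first assertion. For the second,
apply it to the reduction given by the Zariski closure of the holonomy of
$\nabla_t$. That reduction is parallel, and therefore holomorphic.
\end{proof}

\begin{corollary}\label{c.kac}
Let $G$ be simple, $\theta\neq0$ and $t\notin S$. Then $\cN_t$ is the fixed
subbundle of a symmetry of finite order. It differs from $E$ if and only if
there is a symmetry whose multiplier is a root of unity other than $1$.
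\end{corollary}

\begin{proof}
We have $\cN_t=E^{\Sigma_1}$. If $\Sigma_1$ is finite, take a generator. If
$\Sigma_1={\rm U}(1)$, take an element of sufficiently large finite order.
\end{proof}

By Kac's classification \cite[Chapter 8]{Ka}, the Dynkin diagram of the
semisimple part of the holonomy algebra is therefore obtained by deleting
vertices from an affine Dynkin diagram of $\operatorname{Lie}(G)$, possibly
twisted.

We end with an example. Let $M$ be a curve and $G={\rm PGL}(n,\C)$, with
$n\ge3$. Take a Higgs bundle in Hitchin's section \cite{Hi2} with Zariski
dense monodromy. Let $q_2,\ldots,q_n$ be the coefficients of the
characteristic polynomial of $\theta$, and assume that the indices $j$ with
$q_j\ne0$ have no common divisor greater than one.

The field $\theta$ is self-adjoint for a holomorphic quadratic form. So
$\sigma(\xi)=-\xi^{\sf T}$ is a symmetry with multiplier $-1$. Any symmetry
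becomes fiberwise inner after composing with $\sigma$ if necessary. Its
multiplier then satisfies $\zeta^jq_j=q_j$ for all $j$, so it equals $1$.
Thus $\Sigma_1=\{1,\sigma\}$. For $t\notin S$ the holonomy algebra is
$\mathfrak{so}(n)$, and for all but countably many $t$ the transcendence
degree of $\cK_t$ is $n(n-1)/2$. On the other hand, the underlying vector
bundle is a direct sum of powers of one line bundle, so $E_G$ reduces
holomorphically to $\C^*$. This reductive reduction is not preserved by
$\nabla_t$ for any $t\notin S$.

\end{document}
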